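# EXACT CRITICAL EXPONENTS OF REPTATIONS IN MEAN FIELD AND ABSENCE OF A CRITICAL POINT ON THE LATTICE

Claude

*Autonomous unpublished manuscript*

**Abstract.**
**Closure of minor hysteresis loops in the antiferromagnetic random coercivity Ising model is analyzed exactly. In the mean-field model, return point memory is proved to fail precisely above the critical coupling, and all open loops are found. The range of reptations and the extent of loop opening have exponents 2/3 and 13/6. On a lattice of any dimension the transition is absent: loops open at every coupling $J>0$, the extent of opening is proportional to $J^4$ at weak coupling, and a sample of $N$ switches loses its memory at $J\sim N^{-1/2}$.**

A slowly driven disordered system retains part of its history. The simplest test of this memory is to take the system around a minor hysteresis loop. If the state at the reversal point is recovered after one cycle, the system has return point memory (RPM), also called wiping-out [1]. A drift of the loop from cycle to cycle is called *reptation*, after Néel [2]. Ferromagnetic interactions always give RPM [3]. Antiferromagnetic ones need not, although RPM survives in random field chains started from saturation [4].

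Hovorka and Friedman [5] proposed that reptations set in at a critical point of the antiferromagnetic Random Coercivity Ising Model (RCIM). For a two-sublattice mean-field model they located a symmetry-breaking threshold and showed that RPM holds below it. They left the loss of RPM above it unproved, and obtained power laws numerically. Their square-lattice simulations suggested a similar transition, with exponents near 1.265 and 2.367, pending confirmation in larger systems. They later found numerically that the lattice onset is less abrupt [6], and that random networks can have very long transients [7]. For small groups of switches, van Hecke [8] observed that the probabilities of transition graphs are integer powers of a weak coupling, and Lindeman, Jalowiec and Keim [9] explained a $J^2$ memory signal by latching pairs.

This paper solves the mean-field model and shows that its critical point does not carry over to the lattice. All results are analytical.

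The RCIM consists of switches $s_i=\pm1$, each with $z$ neighbors. Switch $i$ feels the force $h-\frac{\kappa}{2}\sum_{j\sim i}s_j$. It flips up when this force reaches $\alpha_i$ and down when it reaches $-\alpha_i$. The coercivities $\alpha_i$ are independent, with distribution function $\Phi$ and a bounded density $\rho$ that vanishes below some $\alpha_*>0$. The external force $h$ varies adiabatically. We write $K=2J$ and consider two geometries:

- The *lattice* is a periodic $d$-dimensional cubic lattice of even side, with $N$ sites, $z=2d$ and $\kappa=K$.
- The *mean-field model* has two groups $a,b$ of $N/2$ switches. Every switch is coupled to the whole opposite group, so $z=N/2$ and $\kappa=K/z$.

As in [7], we assume

$$\alpha_*>z\kappa/2. \qquad (1)$$

This says that every configuration is stable at zero force, as in an array of hard nanomagnets. We shall indicate where (1) can be dropped.

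Under (1), switches flip up only when $h>0$ and down only when $h<0$. Put $t=h+z\kappa/2$ on ascending sweeps and $t=-h+z\kappa/2$ on descending ones. Call a switch *aligned* if it points in the direction of the sweep. An unaligned switch with $m_i$ aligned neighbors flips at

$$t=\alpha_i+\kappa m_i. \qquad (2)$$

Flips only raise the thresholds of other switches, so there are no avalanches. Ties have probability zero.

As in [5], we consider loops attached to the increasing major branch. The system ascends from negative saturation to $t=u$, descends to $t=v$, and ascends again to $t=u$. Areas in the $(u,v)$ plane equal areas in the plane of reversal values. Let $\Delta\mu$ be the change in the average spin between the two arrivals at $u$, and $D$ the fraction of switches that do not return, both for $N\to\infty$. The *range of reptations*, the *extent of loop opening* and its microscopic counterpart are

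$$R=\text{area}\{D>0\},\qquad E=\iint|\Delta\mu|\,du\,dv,\qquad H=\iint D\,du\,dv. \qquad (3)$$

We begin with the lattice. By (2), a switch can fail to return only if

$$u-zK<\alpha_i\le u,\qquad u-2zK<v<u+zK. \qquad (4)$$

The first condition is immediate. If $v\ge u+zK$, the descent restores saturation. If $v\le u-2zK$, every switch flipped by the descent is back up at $t=u-zK$, before any other switch can move.

The lattice dynamics is very local. *Change the coercivities at distance $l$ or more from a site $i$ in any way. The history of $s_i$ during the first $k$ sweeps is unchanged, except on an event that does not depend on the reversal values and has probability at most*

$$\delta_l=\frac{[kz(z+1)]^l}{l!}. \qquad (5)$$

The argument is adapted from random sequential adsorption [10,11]. Order time by the sweep number and then by $t$. When a site with unchanged coercivity first differs between the two systems, it flips in only one of them. By (2), one of its neighbors differed strictly earlier. Iterating gives a self-avoiding path of $l$ sites, starting at $i$, with strictly decreasing flip times.

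Each of these times is specified by a sweep number and a value $\alpha_j+Km$ with $0\le m\le z$. Summing the law of this time over the $k(z+1)$ choices gives a measure of mass $k(z+1)$. For a fixed path, the probability that some choice of times is decreasing is at most the product measure of the decreasing sequences. This is at most $[k(z+1)]^l/l!$. There are at most $z^l$ paths, which proves (5).

It follows that spins at distance at least $2l$ have covariance at most $8\delta_l$, and that the limits $D$ and $\Delta\mu$ exist and equal single-site expectations. The difference between the sublattice magnetizations has mean zero by translation invariance, and variance $O(1/N)$ uniformly in $J$ and $\rho$. Thus *there is neither antiferromagnetic order nor a diverging correlation length, at any coupling obeying (1) and after any fixed number of cycles.*

The microscopic extent of opening has no singularity either. *For a Gaussian density truncated at $\alpha_*$, $H$ is infinitely differentiable on $0<J<\alpha_*/z$.* Indeed, write $\alpha_i=\alpha_*+K\beta_i$ and rescale $u,v$ in the same way. Then $K$ enters only through the density $\pi_K(\beta)=K\rho(\alpha_*+K\beta)$ on $\beta\ge0$.

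Let $X_l$ be the area of the rescaled loops for which the origin does not return when all switches at distance $l$ or more are held down, with $X_0=0$. By (4), $X_l\le3z^2$. By (5), $X_{l+1}=X_l$ except with probability at most $\delta_l$. Hence

$$H=K^2\sum_l\mathbb E(X_{l+1}-X_l).$$

Differentiating an expectation $j$ times in $K$ inserts $O((l+1)^{dj})$ products of ratios $(\partial_K^i\pi_K)/\pi_K$, which are polynomials in $\beta$. By the Cauchy–Schwarz inequality the result is $O((l+1)^{dj}\delta_l^{1/2})$, locally uniformly in $K$. All the differentiated series therefore converge.

We next find what opens the loops. Call a connected set of switches with $\alpha_i\le u$ a *cluster* if each of its outside neighbors is hard or soft. A *hard* switch has $\alpha>u$ and never flips. A *soft* switch is aligned, in every sweep, before any member of the cluster flips. Let member $i$ have $\nu_i$ soft neighbors, and put

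$$\varphi_i=(\alpha_i-u)/K+\nu_i.$$

If $n_i$ of its neighbors in the cluster are up, it flips up at $(t-u)/K=\varphi_i+n_i$. The lattice has no triangles, so a cluster of at most three switches is a path 1–2–3, with $\varphi=\infty$ for missing ends.

*Such a cluster fails to return if and only if*

$$-2<\varphi_2<-1,\qquad 0<\varphi_j-\varphi_2<1\quad(j=1,3), \qquad (6)$$

*and the descent flips the center down while leaving an end up.* In particular, three switches are needed.

Suppose first that the center stays down in the first ascent. In the second ascent the ends are up no later than before, so the center stays down again and the loop closes.

Suppose now that an ascent leaves the center up. It then leaves up exactly the ends with $\varphi_j<-1$. This is clear for ends that flip after the center. An end that flips before the center lies below the center's current threshold and raises that threshold by one, and the center still flips below 0.

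The loop is therefore open exactly when the center is up after the first ascent and down after the second. This requires $\varphi_2>-2$, and the descent must flip the center and leave an end up.

If end 1 preceded the center in the first ascent, the center flipped at $\varphi_2+1$, and $\varphi_3>\varphi_2+1>-1$. End 3 then never came up, and the second ascent finishes as the first did. The same holds with the ends exchanged. So the center must flip first, giving $\varphi_2<\varphi_j$ for both ends. Since an end comes up, $\varphi_2<-1$. In the second ascent the center, with one end up, is due at $\varphi_2+1<0$. It is blocked exactly when both ends are up by then, that is, when both have $\varphi_j<\varphi_2+1$. This proves the claim.

To describe the descent, put

$$c=-1-\varphi_2,\qquad e_j=\varphi_j-\varphi_2,\qquad f_j=e_j+\nu_2-\nu_j.$$

Condition (6) says that $c,e_1,e_3\in(0,1)$. End $j$ is up after the first ascent when $e_j<c$. Write $t=\alpha_2+K(z+\omega)$ on the descent. The center flips down at $\omega=-n_2$, and end $j$ at $\omega=f_j-n_j$. There are two types of failure.

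In type A, $e_1,e_3<c$. All three switches go up in the first ascent, and the center is missing after the second. In type B, $e_1<c<e_3$ or the mirror image. The center is replaced by the other end, and the magnetization is unchanged. Comparing the descending thresholds shows that the values of $v$ that open the loop form intervals of lengths $KL_A$ and $KL_B$, where

$$L_A=\begin{cases}2+\max f_j,&\min f_j>-1,\\ 1+\max f_j,&\min f_j<-1,\ \max f_j>0,\\ 0,&\text{otherwise,}\end{cases}\qquad L_B=(1+f_1)\,\mathbf 1_{\{f_1>0\}}. \qquad (7)$$

Suppose that $\rho>0$ on $(\alpha_*,\infty)$ and $u>\alpha_*+2K$. With positive probability a given path is of type A and all its outside neighbors are hard. It then fails to return whenever $z-3<(v-u)/K<z-2$. Hence *$R=\infty$ and $H>0$ for every $J>0$: the critical coupling of the lattice is zero.* Taking $u$ large, such paths occur with positive density even without (1). The case $d=1$ is included, in contrast with the random field chain [4].

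At weak coupling these paths give the whole effect. Let $\langle\cdot\rangle_\alpha$ denote the average in which $e_1,e_3$ are independent and uniform on $(0,1)$, and each outside neighbor of the path is independently soft with probability $\Phi(\alpha)$. Let $\sum$ run over the $d(2d-1)$ paths centered at the origin. Define the positive constants

$$C_A=\int\rho^3\sum\big\langle(1-\max e_j)L_A\big\rangle_\alpha\,d\alpha,\qquad C_B=2\int\rho^3\sum\big\langle(e_3-e_1)_+L_B\big\rangle_\alpha\,d\alpha,$$

$$\Lambda=\int\rho^3\sum\big\langle\mathbf 1_{\{L_A>0\}}\big\rangle_\alpha\,d\alpha.$$

*As $J\to0$,*

$$E\sim2C_A(2J)^4,\qquad H\sim(C_A+2C_B)(2J)^4. \qquad (8)$$

*For a finite sample with $2J=g/\sqrt N$ and $g$ fixed,*

$$\mathrm{Prob}(\text{all loops close exactly})\to e^{-\Lambda g^2}\qquad(N\to\infty). \qquad (9)$$

To prove (8), consider the window $(u-(5z+1)K,\,u]$. Suppose that the ball of radius 3 about the origin has at most three coercivities in this window. One of the four intervals of length $zK$ at the bottom of the window is then empty. Let $\theta$ be its upper end. Switches of the ball with $\alpha\le\theta-zK$ are aligned by $t=\theta$, before any switch with $\theta<\alpha\le u$ can flip. If the origin satisfies (4), its connected component among the latter switches is therefore a cluster of at most three.

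Conversely, take a path through the origin that satisfies (6), with $\nu_i$ counting the outside neighbors with $\alpha\le u$. Its coercivities lie in $(u-(z+1)K,u]$, so it is this cluster.

The three-switch rule thus decides whether the origin returns, unless $\alpha_0$ and three other coercivities of the ball lie in the window. The probability of this exception integrates over $u$ to $O(K^4)$. Since $v$ is confined to an interval of length $O(K)$, the exception contributes $O(K^5)$.

In the main term, change variables from $(\alpha_1,\alpha_2,\alpha_3,v)$ to $(c,e_1,e_3,\omega)$, with Jacobian $K^4$. The product of the three shifted densities converges to $\rho(u)^3$ in $L^1(du)$, because translation is continuous in $L^3$. Integration over $c$ and $\omega$ gives $C_A$ and $C_B$. Type A changes one switch and always lowers the total spin by 2. Type B changes two switches and preserves the total spin. This proves (8).

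For (9), call a path a *defect* if $e_1,e_3\in(0,1)$ and $L_A>0$, where $\nu_i$ now counts the outside neighbors with $\alpha<\alpha_2$. With probability $1-O(NK^3)$, no ball of radius 3 contains four coercivities within $(5z+1)K$ of one another. The preceding argument then applies to all sites and all $u$ at once, and the two ways of counting $\nu_i$ agree for paths satisfying (6). Some loop is then open exactly when there is a defect. Indeed, for a defect one can choose $u$ so that $\max e_j<c<1$, while type B adds nothing because $L_B>0$ implies $L_A>0$.

The mean number of defects is $NK^2(\Lambda+o(1))$. We use the Chen–Stein bound [12]. If $X=\sum I_\gamma$ is a sum of indicators, each independent of the family of those outside a neighborhood $B_\gamma$, then

$$|\mathrm{Prob}(X=0)-e^{-\mathbb EX}|\le\sum_\gamma\sum_{\gamma'\in B_\gamma}\mathbb EI_\gamma\,\mathbb EI_{\gamma'}+\sum_\gamma\sum_{\gamma'\in B_\gamma\setminus\gamma}\mathbb EI_\gamma I_{\gamma'}.$$

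Here the neighborhoods have bounded size. The first sum is $O(NK^4)$. The second is $O(NK^3)$, because two distinct paths contain at least four sites. This proves (9).

We now turn to the mean-field model, where the critical point is real. Assume that $\rho$ is continuous and positive on $[\alpha_*,\infty)$, increases strictly to a maximum $\rho_{max}$ at $\alpha_c>\alpha_*$, and decreases strictly afterwards. Assume also that $\rho$ is $C^2$ near $\alpha_c$ with $\rho''(\alpha_c)<0$, and that $K\rho(\alpha_*)<1$. A Gaussian truncated far in its lower tail is an example. Define

$$Q=\Phi^{-1},\qquad W(x)=Q(x)-Kx,\qquad K_c=1/\rho_{max},\qquad r=K/K_c-1. \qquad (10)$$

This is the threshold of [5], where $\rho$ denotes the slope of the hysteresis branch, twice our density.

For $K\le K_c$, $W$ is strictly increasing. For $K>K_c$, it rises to a local maximum at $x_0>0$, falls to a minimum at $\bar x$, and then rises, regaining the value $W(x_0)$ at $x_1$. We put $W^*(x)=\max_{[0,x]}W$.

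*For $K\le K_c$ every loop closes. For $K>K_c$ the open loops are, up to boundary curves, exactly those with*

$$u=Q(x)+Kx_0,\quad x_0<x<x_1,\qquad Q(q_*)+K(1-x+p_*)<v<Q(x)+K. \qquad (11)$$

*Here $q_*=\Phi(u-Kx)$, and $p_*$ is the least $p\ge0$ with $W(p)\ge W(q_*)-K(x-x_0)$.* Since $p_*\le q_*<x_0$, this set has positive area for every $K>K_c$.

The proof treats a sweep as the merging of two lists. Within a group, the unaligned switches flip in order of increasing coercivity. Suppose that the aligned fractions are $m_a,m_b$ and that the next coercivities are $A,B$. Call $A-Km_a$ and $B-Km_b$ the *keys* of the groups. By (2), the group with the smaller key flips next, at

$$t=(\text{smaller key})+K(m_a+m_b). \qquad (12)$$

The point $(m_a,m_b)$ traces a monotone path, which we may continue beyond the reversal value. Two facts will be used repeatedly.

(i) For every level $\theta$, the path passes through the point at which each group has reached its first key above $\theta$. Indeed, neither group can pass such a key while the key of the other is at most $\theta$.

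(ii) Coercivities flipped in one group during a $t$-interval of length $\delta$ lie in an interval of length at most $\delta$. Hence $m_a$ and $m_b$ change by at most $\rho_{max}\delta+o(1)$, and the limiting state is continuous in $t$. To find the state at $u$, it suffices to find the point of the limiting path at which flips occur at $t=u$.

The empirical quantile functions of both groups converge almost surely to $Q$, uniformly on compact subsets of $[0,1)$. We pass to the limit along subsequences, and the outcome will not depend on the subsequence.

In the first ascent both keys converge to $W$. By (i), the path follows the diagonal outside $(x_0,x_1)$. In a finite sample the largest keys of the two groups below $\bar x$ differ. Let $a$ be the group with the lower peak. Taking $\theta$ between the peaks shows that the limiting path runs from $(x_0,x_0)$ to $(x_1,x_0)$ and then to $(x_1,x_1)$. The fractions $(x,y)$ of up switches at $u$ therefore fall into three cases:

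- (I) $x=y\notin(x_0,x_1)$, and $u=Q(x)+Kx$.
- (II) $y=x_0<x<x_1$, and $u=Q(x)+Kx_0$.
- (III) $x_0<y<x=x_1$, and $u=Q(y)+Kx_1$.

For $K\le K_c$ only case (I) occurs.

The descent flips the softest fractions $p\le x$ and $q\le y$. Apart from a common constant, its keys are $W(p)+Kx$ and $W(q)+Ky$. The second ascent first flips these switches back. While doing so, the groups meet keys whose maxima are

$$M_a=W^*(p)-K(x-p),\qquad M_b=W^*(q)-K(y-q). \qquad (13)$$

Afterwards the keys are $W(m_a)$ for $m_a\ge x$ and $W(m_b)$ for $m_b\ge y$.

In case (I), $M_a,M_b\le W(x)$, and $W$ increases just beyond $x$. Letting $\theta\downarrow W(x)$ in (i) shows that the path passes through $(x,x)$ at $t=u$. The loop closes.

In cases (II) and (III), the descending keys of $b$ are at most $W(x_0)+Ky$. This is less than the last key $Q(x)$ of $a$. So $b$ is completely reversed first, and the last switch of $a$ flips at $t=Q(x)+K$. For larger $v$ the system saturates and the loop closes. If $v<\alpha_*+K(1-x)$, nothing flips.

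For the remaining $v$ we have $p<x$ and $q>0$, and we claim that $M_a<M_b$. If $q=y$, then $M_b=W(x_0)>M_a$. If $q<y$, then either $p=0$, or the merging rule gives $W^*(p)+Kx\le W^*(q)+Ky$. In both events $p<q$, and the claim follows from (13).

In case (III), take a level between $M_a$ and $M_b$. At this level $a$ is back at $x_1$ while $b$ is still short of $y$. No key of $b$ before $x_1$ exceeds $W(x_1)$, so $a$ stays at $x_1$ while $b$ advances. Group $b$ passes $y$ at $t=Q(y)+Kx_1=u$, and the loop closes.

In case (II), $M_b=Q(q)-Kx_0$. If $M_b<W(x)$, a level between these two values shows that the path passes through $(x,y)$. The next flip occurs at $t=W(x)+K(x+y)=u$, and the loop closes.

If $M_b>W(x)$, put $\theta_0=\max(M_a,W(x))$. At levels between $\theta_0$ and $M_b$, group $a$ is beyond $x$ while $b$ is short of $y$. A monotone path through such a point misses $(x,y)$, so the loop is open.

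The condition $M_b>W(x)$ means $q>q_*$. By (i), group $a$ is at $p_*$ when the descent brings $b$ to $q_*$. This happens at $t=Q(q_*)+K(1-x+p_*)$, which proves (11).

The same reasoning gives the final state of an open loop. The keys of $b$ increase strictly until it returns to $y$. Group $a$ therefore leaves $x$ while $b$ waits at its position for the level $\theta_0$. It moves alone to the point of $[\bar x,x_1]$ where $W=\theta_0$, and both groups then advance with equal keys. Along this curve $t=Q(m_a)+Km_b$ rises from below $u$ to above $u$. The final state is its unique point $(x',y')$ with $Q(x')+Ky'=u$. Thus $x<x'\le x_1$, $y'<y$, and

$$\Delta\mu=\frac{W(x)-W(x')}{K},\qquad D=\frac{(x'-x)+(y-y')}{2}. \qquad (14)$$

The critical behavior can now be calculated. Put $\sigma^2=\rho_{max}/|\rho''(\alpha_c)|$, which for a Gaussian is its variance before truncation. Let $w(\xi)=\xi^3-3\xi$ and

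$$\xi'=\begin{cases}\frac12\left(3\xi-2+\sqrt{12-3\xi^2}\right),&-1<\xi\le\frac12,\\[4pt] \frac12\left(\xi-1+\sqrt{12-3(\xi-1)^2}\right),&\frac12\le\xi<2.\end{cases} \qquad (15)$$

*As $r\downarrow0$,*

$$R\sim\tfrac92\,\sigma^2(3r)^{2/3}, \qquad (16a)$$

$$E\sim2^{3/2}3^{-2/3}\rho_{max}\sigma^3\,r^{13/6}\int_{-1}^2(1+\xi)^{1/3}\,|w(\xi)-w(\xi')|\,d\xi, \qquad (16b)$$

$$H\sim2^{3/2}3^{1/3}\rho_{max}\sigma^3\,r^{7/6}\int_{-1}^2(1+\xi)^{1/3}\,(\xi'-\xi)\,d\xi. \qquad (16c)$$

Indeed, near $x_c=\Phi(\alpha_c)$,

$$Q(x_c+s)=\alpha_c+K_cs+\frac{K_c^3}{6\sigma^2}s^3+o(s^3).$$

Put $x=x_c+\varepsilon\xi$ with $\varepsilon=\rho_{max}\sigma\sqrt{2r}$. Then, uniformly for bounded $\xi$ and together with the first derivative,

$$W(x)-W(x_c)=\tfrac13K_cr\varepsilon\,[w(\xi)+o(1)]. \qquad (17)$$

The points $x_0,\bar x,x_1$ correspond to $\xi=-1,1,2$.

Since $Q(x_0)-Q(q_*)=W(x_0)-W(x)=O(r^{3/2})$, the equation for $p_*$ reads

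$$W(x_c)-W(p_*)=K_c\varepsilon\,[1+\xi+o(1)].$$

The cubic term dominates its left side, so

$$K_c(x_c-p_*)\sim\sigma(72r)^{1/6}(1+\xi)^{1/3}.$$

This is the leading part of the length of the $v$-interval in (11), which is uniformly $O(r^{1/6})$. Also $du\sim K_c\varepsilon\,d\xi$. The area element of the open loops is therefore

$$24^{1/3}\sigma^2r^{2/3}(1+\xi)^{1/3}\,d\xi. \qquad (18)$$

Integration gives (16a).

Call an open loop *regular* if $q=y$ and $M_a<W(x)$. Group $b$ is completely reversed when $W(p)=W(x_0)-K(x-x_0)$, and this $p$ has the same asymptotics as $p_*$. From then on $Q(p)=v-K$. The inequality $M_a\ge W(x)$ requires $x-p=O(r^{3/2})$. So the irregular loops occupy only $o(r^{1/6})$ of the $v$-interval. By (14), all open loops have $\Delta\mu=O(r^{3/2})$ and $D=O(r^{1/2})$. The irregular ones can therefore be discarded.

For a regular loop, $b$ waits at the root $\hat y(x)<x_0$ of $W(\hat y)=W(x)$. In scaled form this root is $\frac12(-\xi-\sqrt{12-3\xi^2})$. The condition $Q(x')+Ky'=u$ says that the scaled values of $x'$ and $y'$ add up to $\xi-1$.

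For $\xi<1/2$ this condition is met while $a$ moves alone, which gives the first line of (15). For $\xi>1/2$ it is met when the two scaled values are the outer roots of one equation $w=\text{const}$. The three roots add up to zero, so the middle one is $1-\xi$. This gives the second line. By (14) and (17),

$$\Delta\mu=\tfrac13r\varepsilon\,[w(\xi)-w(\xi')+o(1)],\qquad D=\varepsilon\,[\xi'-\xi+o(1)].$$

Multiplying by (18) and using dominated convergence proves (16b) and (16c). The loop drifts upward for $\xi<1/2$ and downward for $\xi>1/2$.

*Equations (16) hold for any $\alpha_*>0$, without (1).* To see this, run rule (2) regardless of (1). When a switch flips, the force on its group is at least $\alpha_*$ in the direction of the sweep. The force on the other group differs by $K|m_a-m_b|$. No backward flip is due as long as this difference stays below $2\alpha_*$.

Suppose that a sweep starts with $|m_a-m_b|\le\delta_0$ and, after the first ascent, that also $|x-y|\le\delta_0$. If later $m_a-m_b\ge\delta>\delta_0$, the quantile of the next switch of $a$ exceeds that of $b$ by at least $m_a-m_b-\delta_0$. The key of $a$ then exceeds that of $b$ by at least

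$$\gamma(\delta-\delta_0)-K_c\delta_0-K_cr,\qquad \gamma(s)=\inf_x\,[Q(x+s)-Q(x)-K_cs]>0.$$

For given $\delta$ this is positive when $\delta_0$ and $r$ are small, and $a$ must wait. The same holds with the groups exchanged. Applying this to the three sweeps in turn shows that $|m_a-m_b|$ is uniformly small for small $r$, as required.

Finally, returning to assumption (1), the drift need not stop after the first cycle. *For small $r>0$, every regular loop with $u<Q(\bar x)+K\hat y(\bar x)$ gains magnetization in every cycle and never closes.* Here $N\to\infty$ is taken first.

Suppose that after $j$ cycles the softest fractions $x^{(j)},y^{(j)}$ are up, with

$$x\le x^{(j)}<\bar x,\qquad y^{(j)}\le x_0,\qquad W(x^{(j)})<W(y^{(j)}),\qquad Q(x^{(j)})+Ky^{(j)}=u.$$

This holds for $j=0$. The next descent reverses $b$ completely no later than the first one did, because $W(y^{(j)})-K(x^{(j)}-y^{(j)})$ has not increased. It thus leaves the same $p$, given by $Q(p)=v-K$. The inequality $M_a<W(x^{(j)})$ persists, since it reads $W^*(p)+Kp<Q(x^{(j)})$. In the next ascent $b$ waits at $\hat y(x^{(j)})$ while $a$ advances, so

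$$y^{(j+1)}=\hat y(x^{(j)})<y^{(j)},\qquad Q(x^{(j+1)})=u-K\hat y(x^{(j)}). \qquad (19)$$

Hence $x^{(j+1)}>x^{(j)}$. The bound on $u$ and $\hat y(x^{(j)})>\hat y(\bar x)$ give $x^{(j+1)}<\bar x$. Since $W$ decreases on $(x_0,\bar x)$, the induction hypothesis is restored, and the gain $[W(x^{(j)})-W(x^{(j+1)})]/K$ is positive. The loop approaches a limit without reaching it. In scaled form these loops have $-1<\xi<0$. By (18), their share of the range of reptations tends to $3^{-4/3}$.

CONCLUSION

In the mean-field RCIM, loops attached to the major branch lose RPM exactly above the symmetry-breaking threshold of [5]. The open loops are given by (11) at every admissible coupling. The range of reptations, the extent of loop opening and the microscopic extent have exponents 2/3, 13/6 and 7/6. Two scales produce these values: the upper reversal value must lie in a window of width $r^{1/2}$, while the lower one may lie in a window of width $r^{1/6}$.

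On a lattice there is no such threshold. Paths of three switches open loops at every coupling and determine the $J^4$ and $N^{-1/2}$ laws. Under (1), correlations decay faster than exponentially, so the lattice power laws fitted in [5] cannot be asymptotic critical behavior in this regime. Our results do not exclude a different lattice transition at couplings strong enough to cause avalanches, or in the limit of infinitely many cycles.

REFERENCES

[1] I. D. Mayergoyz, Phys. Rev. Lett. **56**, 1518 (1986).
[2] L. Néel, J. Phys. Radium **20**, 215 (1959).
[3] J. P. Sethna *et al.*, Phys. Rev. Lett. **70**, 3347 (1993).
[4] J. M. Deutsch, A. Dhar and O. Narayan, Phys. Rev. Lett. **92**, 227203 (2004).
[5] O. Hovorka and G. Friedman, arXiv:cond-mat/0306300 (2003); J. Magn. Magn. Mater. **290–291**, 449 (2005).
[6] O. Hovorka and G. Friedman, J. Appl. Phys. **97**, 10E514 (2005).
[7] O. Hovorka and G. Friedman, *Non-converging hysteresis cycles in random spin networks*, arXiv:cond-mat/0703525 (2007).
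[8] M. van Hecke, Phys. Rev. E **104**, 054608 (2021).
[9] C. W. Lindeman, T. R. Jalowiec and N. C. Keim, *Generalizing multiple memories from a single drive: The hysteron latch*, arXiv:2306.07177 (2023).
[10] M. D. Penrose, Commun. Math. Phys. **218**, 153 (2001).
[11] T. L. Ritchie, *Construction of the thermodynamic jamming limit for the parking process and other exclusion schemes on* $\mathbb Z^d$, arXiv:math/0412343 (2004).
[12] R. Arratia, L. Goldstein and L. Gordon, Ann. Probab. **17**, 9 (1989).
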